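\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Generalized Sidon sets from layers of parabolas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Cilleruelo, Ruzsa and Vinuesa on the size of the largest subset of an interval in which no sum occurs more than $g$ times. The same lemmas give their theorem on residue classes, with a smaller error term.
\end{abstract}

\maketitle

\section{Introduction}

In a \emph{Sidon set}, the sum of two elements determines the summands up to order. This paper is about sets in which a sum may be repeated a limited number of times. We use the terminology of Cilleruelo, Ruzsa and Vinuesa \cite{CRV}.

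\begin{Def}
Let $A$ be a finite subset of a commutative group. Its \emph{representation function} is
\[ r_A(x)=\sharp\{(a,a')\in A\times A: a+a'=x\}, \]
and $A$ is a \emph{$g$-Sidon set} when this function never exceeds $g$.
\end{Def}

\subsection{Sidon's question: $g$-Sidon sets in an interval}
In 1932 Sidon asked how many of the first $N$ integers such a set can contain.

\begin{Def}
We denote by $\beta_g(N)$ the largest size of a $g$-Sidon subset of $\{1,\dots,N\}$, and put
\[ \overline\beta_g=\limsup_{N\to\infty}\frac{\beta_g(N)}{\sqrt N},\qquad
\underline\beta_g=\liminf_{N\to\infty}\frac{\beta_g(N)}{\sqrt N}. \]
\end{Def}

The work of Erd\H os and Tur\'an \cite{ET} and of Singer \cite{Si} gives $\beta_2(N)\sim\sqrt N$. For large $g$, the estimates that preceded \cite{CRV} include the following.

\begin{center}\begin{tabular}{lll}
$\overline\beta_g/\sqrt g$ & $\le 1.3180\ldots$ & (Cilleruelo, Ruzsa and Trujillo \cite{CRT})\\
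 & $\le 1.3039\ldots$ & (Green \cite{G})\\
 & $\le 1.2588\ldots$ & (Martin and O'Bryant \cite{MO2})\\[4pt]
$\liminf_{g}\underline\beta_g/\sqrt g$ & $\ge 0.7071\ldots$ & (Kolountzakis \cite{Ko})\\
 & $\ge 0.7933\ldots$ & (Martin and O'Bryant \cite{MO1})\\
 & $\ge 0.7978\ldots$ & (Cilleruelo and Vinuesa \cite{CV}).
\end{tabular}\end{center}

The true constant comes from a problem of Schinzel and Schmidt \cite{SS}. Call a measurable function $f\ge0$ \emph{admissible} if it vanishes outside $[0,1]$ and $(f*f)(x)=\int f(t)f(x-t)\,dt\le1$ for every $x$. Put
\[ \sigma=\sup\Big\{\int f: f\text{ is admissible}\Big\}. \]
This is finite, since $(\int f)^2=\int f*f\le2$. Its value plays no role below; it lies between $1.1509$ and $1.25$ by \cite{MV} and \cite{CS}.

\begin{Th}\label{integer}
We have $\beta_g(N)\le\sigma\sqrt{gN}$ for all $g$ and $N$, and
\[ \beta_g(N)=(\sigma+o(1))\sqrt{gN}\qquad\text{as }\min(g,N/g)\to\infty. \]
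In particular,
\begin{equation}\label{limits}
\lim_{g\to\infty}\frac{\underline\beta_g}{\sqrt g}=\lim_{g\to\infty}\frac{\overline\beta_g}{\sqrt g}=\sigma .
\end{equation}
\end{Th}

Formula \eqref{limits} is the main theorem of \cite{CRV}, and our purpose is to simplify its proof. The hard part is the lower bound. In \cite{CRV} it is obtained by pasting two sets together. One is a dense set of residues, made from parabolas with the help of Weil's bound for character sums. The other is a random set of integers that imitates an admissible function, and it requires a quantitative discretization and Chernoff's inequality. The Prime Number Theorem is then used to reach every $N$. Kravitz \cite{Kr} proves the analogue for differences by the same route, and we know of no other proof of \eqref{limits}.

We use a single construction, made of $n$ layers, each of them a union of parabolas with consecutive parameters. Two things make it simpler.
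\begin{enumerate}
\item The \emph{number} of parabolas in a layer is proportional to the corresponding value of the admissible function. This replaces the random set of integers, its tail estimates and the pasting. Riemann sums suffice for the discretization.
\item Each layer has \emph{its own} starting parameter. Averaging over these parameters independently, we need only the identity $\sum_t\chi(t)\chi(t+c)=-1$ for the Legendre symbol in place of Weil's bound. The sums within one layer can be estimated trivially.
\end{enumerate}
Beyond first facts of algebra and integration, the only result we quote is Bertrand's postulate.

Several ingredients are borrowed. The parabola as a Sidon set goes back to \cite{ET}, and unions of parabolas governed by quadratic characters to Ruzsa \cite{Ru}. From \cite{CRV} we take the count in Lemma \ref{parabola}, the idea of averaging over a run of consecutive parameters, and the projection in Section \ref{projection}. The link between step functions and sequences in Sections \ref{upper} and \ref{weights} is due to Schinzel and Schmidt \cite{SS}, and the upper bound was deduced from it in \cite{CV}. We prove all that we use of these. Putting different sets in different cosets is also a feature of the work of Li, Li and Luo \cite{LLL} on difference bases.

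\subsection{$g$-Sidon sets of residues}

\begin{Def}
We denote by $\alpha_g(q)$ the largest size of a $g$-Sidon set in $\Z_q=\Z/q\Z$, and put $\alpha_g=\limsup_{q\to\infty}\alpha_g(q)/\sqrt q$.
\end{Def}

From $|A|^2=\sum_x r_A(x)\le gq$ we get $\alpha_g\le\sqrt g$. The second theorem of \cite{CRV} states that $\alpha_g=\sqrt g+O(g^{3/10})$. Our proof of Theorem \ref{integer} does not pass through it, but the same lemmas yield a sharper form.

\begin{Th}\label{modular}
As $g\to\infty$,
\[ \alpha_g=\sqrt g+O\big((g\log g)^{1/4}\big). \]
\end{Th}

The layers are built in Section \ref{layers} and carried to the integers in Section \ref{projection}. Section \ref{upper} gives the upper bound in Theorem \ref{integer}, and Sections \ref{weights} and \ref{lower} give the lower bound. Theorem \ref{modular} is proved separately in Section \ref{cyclic}.

\section{Construction in layers}\label{layers}

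Here we work in the group $\Z_p^2\times\Z$, whose $i$-th \emph{layer} is $\Z_p^2\times\{i\}$.

\begin{Th}\label{construction}
Let $k$ be a positive integer, let $k_0,\dots,k_{n-1}\in\{0,\dots,k\}$, and let $p>4k$ be a prime. Then $\Z_p^2\times\{0,\dots,n-1\}$ contains an $h$-Sidon set with $(p-1)\sum k_i$ elements, where
\[ h=\max_m\sum_{i+i'=m}k_ik_{i'}+\max_i k_i^2+8n^2k^{3/2}. \]
\end{Th}

\begin{proof}
Let $\chi$ be the Legendre symbol modulo $p$, with $\chi(0)=0$. For an integer $0<u<p/2$ put
\[ P_u=\{(ux,ux^2): x\in\Z_p,\ x\ne0\}\subset\Z_p^2 . \]
Each of these parabolas has $p-1$ points. They are disjoint, because a point $(a,b)\in P_u$ determines $u\equiv a^2/b$. Let $r_{u,v}(a,b)$ be the number of pairs in $P_u\times P_v$ with sum $(a,b)$.

\begin{Lemma}\label{parabola}
For $0<u,v<p/2$ and $(a,b)\in\Z_p^2$,
\[ r_{u,v}(a,b)\le1+\chi(uv)\,\chi\big((u+v)b-a^2\big). \]
\end{Lemma}

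\begin{proof}
If $ux+vy=a$ and $ux^2+vy^2=b$ in $\Z_p$, then
\[ uv(x-y)^2=(u+v)b-a^2 . \]
The claimed bound is the number of values of $x-y$ that satisfy this equation. Since $u+v\not\equiv0$, the values of $x-y$ and $ux+vy$ determine $x$ and $y$.
\end{proof}

Let $T$ be the set of integers in $[0,p/4)$. Then $|T|\ge p/4$, and $0<t+j<p/2$ whenever $t\in T$ and $1\le j\le k$. For $W\subset\{1,\dots,k\}^2$ and $t,t'\in T$ define
\[ S_W(t,t')=\sum_l\Bigg|\sum_{\substack{(j,j')\in W\\ j+j'=l}}\chi(t+j)\chi(t'+j')\Bigg| . \]
The last factor in Lemma \ref{parabola} has absolute value at most $1$, and it depends on $u$ and $v$ only through $u+v$. Collecting the pairs with equal sums, we obtain
\begin{equation}\label{count}
\sum_{(j,j')\in W}r_{t+j,\,t'+j'}(a,b)\le|W|+S_W(t,t')\qquad\text{for all }(a,b).
\end{equation}
Trivially $S_W(t,t')\le|W|$. On average there is cancellation.

\begin{Lemma}\label{average}
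Suppose that $j+j'$ takes at most $d$ values on $W$. If $t$ and $t'$ are chosen independently and uniformly from $T$, then
\[ \E\,S_W(t,t')\le4d\sqrt k . \]
\end{Lemma}

\begin{proof}
For $c\not\equiv0$ we have the classical identity
\[ \sum_{t\in\Z_p}\chi(t)\chi(t+c)=\sum_{t\ne0}\chi(1+c/t)=-1, \]
because $1+c/t$ runs through all residues other than $1$.

Fix $l$. Let $Z(t,t')$ be the inner sum in the definition of $S_W$, and let $\nu\le k$ be its number of terms. We expand $Z^2$ and sum over all $t,t'\in\Z_p$. Two distinct pairs $(j,j')$ with sum $l$ differ in both coordinates, so by the identity each cross term contributes $(-1)\cdot(-1)$. Hence
\[ \sum_{t,t'\in\Z_p}Z(t,t')^2=\nu(p-1)^2+\nu(\nu-1)\le kp^2 . \]
As $|T|\ge p/4$, this gives $\E Z^2\le16k$, and so $\E|Z|\le4\sqrt k$. Now add over the at most $d$ values of $l$.
\end{proof}

We can now build the set. Choose $t_0,\dots,t_{n-1}$ independently and uniformly from $T$, and write $S_{ii'}=S_W(t_i,t_{i'})$ with $W=\{1,\dots,k_i\}\times\{1,\dots,k_{i'}\}$. For $i\ne i'$, Lemma \ref{average} with $d=2k$ gives $\E S_{ii'}\le8k^{3/2}$. We may therefore fix the $t_i$ so that
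\[ \sum_{i\ne i'}S_{ii'}\le8n^2k^{3/2}. \]
The set
\[ B=\bigcup_{i=0}^{n-1}\ \bigcup_{j=1}^{k_i}P_{t_i+j}\times\{i\} \]
has $(p-1)\sum k_i$ elements, and by \eqref{count}
\[ r_B(a,b,m)\le\sum_{i+i'=m}\big(k_ik_{i'}+S_{ii'}\big). \]
At most one term has $i=i'$, and for that term $S_{ii}\le k_i^2$. Thus $r_B\le h$ everywhere.
\end{proof}

\section{Projection to cyclic groups}\label{projection}

Two coordinates can be merged by reading them as digits. If the lower digit runs through $s$ periods, the carry costs only a factor $1+1/s$. The case $q=m=p$ with $H$ trivial is \cite[Theorem 4.1]{CRV}. We also allow $m=0$, with $\Z_0=\Z$.

\begin{Th}\label{carry}
Let $q,s\ge1$ and $m\ge0$ be integers, let $H$ be a commutative group, and let $B\subset\Z_q\times\Z_m\times H$ be an $h$-Sidon set. Then
\[ B'=\{(x+sqy,\,z): 0\le x<sq,\ (x\bmod q,\,y,\,z)\in B\}\subset\Z_{sqm}\times H \]
is an $(s+1)h$-Sidon set with $s|B|$ elements.
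\end{Th}

\begin{proof}
Every element of $\Z_{sqm}$ has a unique expression $x+sqy$ with an integer $0\le x<sq$ and $y\in\Z_m$. Hence $|B'|=s|B|$.

Fix $(a+sqb,c)$ with $0\le a<sq$, and consider its representations as a sum of elements $(x+sqy,z)$ and $(x'+sqy',z')$ of $B'$. We have $x+x'=a$ if $x\le a$, and $x+x'=a+sq$ if $x>a$. So in $\Z_q\times\Z_m\times H$
\[ (x,y,z)+(x',y',z')=\begin{cases}(a,b,c)&\text{if }x\le a,\\ (a,b-1,c)&\text{if }x>a.\end{cases} \]
Cut the range of $x$ into $s$ intervals of $q$ integers, and cut once more between $a$ and $a+1$. This makes at most $s+1$ pieces. On each piece the right side is constant, so there are at most $h$ possibilities for $(x\bmod q,y,z)$. Within the piece, this triple determines the first summand, and with it the second. Thus each piece gives at most $h$ representations.
\end{proof}

\begin{Cor}\label{interval}
Let $B\subset\Z_p^2\times\{0,\dots,n-1\}$ be an $h$-Sidon set in $\Z_p^2\times\Z$, and let $s$ be a positive integer. If $(s+1)^2h\le g$ and $ns^2p^2\le N$, then $\beta_g(N)\ge s^2|B|$.
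\end{Cor}

\begin{proof}
Theorem \ref{carry} with $q=m=p$ and $H=\Z$ gives a subset of $\Z_{sp^2}\times\{0,\dots,n-1\}$. A second application, with $q=sp^2$, $m=0$ and $H$ trivial, gives an $(s+1)^2h$-Sidon set of $s^2|B|$ integers in $[0,ns^2p^2)$. Translate it by $1$.
\end{proof}

\section{The upper bound}\label{upper}

Given $a_0,\dots,a_{n-1}\ge0$, let $F$ be the step function equal to $a_i\sqrt n$ on $[i/n,(i+1)/n)$ and to $0$ outside $[0,1)$. Then
\begin{equation}\label{step}
\int F=\frac1{\sqrt n}\sum_i a_i,\qquad \max_x\,(F*F)(x)=\max_m\sum_{i+i'=m}a_ia_{i'} .
\end{equation}
Indeed, the convolution of the steps $i$ and $i'$ is a tent of height $a_ia_{i'}$ and width $2/n$, centred at $(i+i'+1)/n$. So $F*F$ is linear between consecutive multiples of $1/n$, and its value at $(m+1)/n$ is $\sum_{i+i'=m}a_ia_{i'}$.

Let $A\subset\{1,\dots,N\}$ be a $g$-Sidon set. Take $n=N$, with $a_i=1/\sqrt g$ if $i+1\in A$ and $a_i=0$ otherwise. By \eqref{step}, $F$ is admissible and has integral $|A|/\sqrt{gN}$. Therefore
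\[ \beta_g(N)\le\sigma\sqrt{gN}. \]

\section{From functions to weights}\label{weights}

For the lower bound we read \eqref{step} in the other direction.

\begin{Lemma}\label{riemann}
For every $0<\varepsilon<1$ there are $n\ge1$ and $a_0,\dots,a_{n-1}\in[0,\varepsilon]$ such that
\[ \sum_i a_i\ge(\sigma-\varepsilon)\sqrt n\qquad\text{and}\qquad\sum_{i+i'=m}a_ia_{i'}\le1\quad\text{for all }m. \]
\end{Lemma}

\begin{proof}
Take an admissible $f$ with $\int f>\sigma-\varepsilon$. We may assume that $f$ is continuous. To see this, let $\varphi\ge0$ be continuous, supported in $[0,\delta]$ and of integral $1$. Then $f*\varphi$ is continuous and supported in $[0,1+\delta]$, and its convolution with itself is $(f*f)*(\varphi*\varphi)\le1$. So $x\mapsto(f*\varphi)((1+\delta)x)$ is admissible. Its integral is $(1+\delta)^{-1}\int f$, which exceeds $\sigma-\varepsilon$ for small $\delta$.

Let $a_i\sqrt n$ be the minimum of $f$ on $[i/n,(i+1)/n]$. The corresponding step function satisfies $0\le F\le f$, so $F*F\le1$. As $n\to\infty$ we have $\int F\to\int f$ and $\max a_i\le n^{-1/2}\max f\to0$. By \eqref{step}, any large $n$ will do.
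\end{proof}

\section{From weights to integers}\label{lower}

We now prove the lower bound in Theorem \ref{integer}. Fix $0<\varepsilon<1$, and fix $n$ and the $a_i$ from Lemma \ref{riemann}. Let $\min(g,N/g)\to\infty$; implied constants may depend on $\varepsilon$ and $n$.

By Bertrand's postulate, for every real $X\ge1$ there is a prime in $[X,2X]$. Take such a prime $p$ for $X=N^{1/2}g^{-1/4}$, and put
\[ s=\left\lfloor\frac{\sqrt N}{p\sqrt n}\right\rfloor,\qquad
k=\left\lfloor\frac{\sqrt g}{(1+\varepsilon)(s+1)}\right\rfloor,\qquad
k_i=\lfloor ka_i\rfloor . \]
Both $s$ and $k$ have order $g^{1/4}$, and $p/k$ has order $\sqrt{N/g}$. So all three tend to infinity. In particular $p>4k$ eventually, and
\[ sp\sqrt n\sim\sqrt N,\qquad sk\sim\frac{\sqrt g}{1+\varepsilon}. \]

Theorem \ref{construction} gives an $h$-Sidon set $B$ with
\[ |B|\ge(p-1)\big(k(\sigma-\varepsilon)\sqrt n-n\big)=(\sigma-\varepsilon+o(1))\,kp\sqrt n \]
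and, once $k$ is large,
\[ h\le k^2+\varepsilon^2k^2+8n^2k^{3/2}\le(1+\varepsilon)^2k^2 . \]
The choices of $k$ and $s$ ensure that $(s+1)^2h\le g$ and $ns^2p^2\le N$. By Corollary \ref{interval},
\[ \beta_g(N)\ge s^2|B|\ge(\sigma-\varepsilon+o(1))(sk)(sp\sqrt n)
=\Big(\frac{\sigma-\varepsilon}{1+\varepsilon}+o(1)\Big)\sqrt{gN}. \]

Since $\varepsilon$ is arbitrary, for every $\eta>0$ there is a $K$ such that $\beta_g(N)\ge(\sigma-\eta)\sqrt{gN}$ whenever $g\ge K$ and $N\ge Kg$. Together with Section \ref{upper}, this is the asymptotic formula of Theorem \ref{integer}. Letting $N\to\infty$ with $g\ge K$ fixed, we get
\[ \sigma-\eta\le\underline\beta_g/\sqrt g\le\overline\beta_g/\sqrt g\le\sigma, \]
which proves \eqref{limits}. \qed

\section{Construction in some finite cyclic groups}\label{cyclic}

To prove Theorem \ref{modular} we give every parabola a layer of its own. Only the lower bound is needed. Let $g$ be large and put $R=(g/\log g)^{1/4}$. Choose a power $k$ of $2$ and a power $n$ of $3$ with
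\[ R^2\le k<2R^2,\qquad R\log g\le n<3R\log g . \]
Then $g/R\le nk<6g/R\le g$. Let $p>4k$ be a prime. In the notation of Section \ref{layers}, choose $t_i\in T$ independently and uniformly for $i\in\Z_n$, and put
\[ B=\bigcup_{i\in\Z_n}\ \bigcup_{j=1}^kP_{t_i+j}\times\{(i,\,j\bmod k)\}\subset\Z_p^2\times\Z_n\times\Z_k . \]
This set has $nk(p-1)$ elements.

Fix $(m,l)\in\Z_n\times\Z_k$, and let $W$ consist of the $k$ pairs $(j,j')\in\{1,\dots,k\}^2$ with $j+j'\equiv l\pmod k$. The sum $j+j'$ takes at most two values on $W$, and $S_W(t,t')=S_W(t',t)$. Since $n$ is odd, the equation $i+i'=m$ has one solution with $i=i'$, and the others form $(n-1)/2$ disjoint unordered pairs $\{i,i'\}$. Let $Y_{m,l}$ be the sum of $S_W(t_i,t_{i'})/k$ over these pairs. By \eqref{count},
\[ r_B(a,b,m,l)\le nk+k+2kY_{m,l}\qquad\text{for all }(a,b). \]

The terms of $Y_{m,l}$ are independent and lie in $[0,1]$. By Lemma \ref{average}, each has mean at most $8/\sqrt k\le8/R$. Since $2^x\le1+x$ on $[0,1]$,
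\[ \E\,2^{Y_{m,l}}\le(1+8/R)^{n/2}\le e^{4n/R}\le g^{12}. \]
There are $nk\le g$ pairs $(m,l)$, so some choice of the $t_i$ has $\sum_{m,l}2^{Y_{m,l}}\le g^{13}$. For this choice every $Y_{m,l}$ is at most $19\log g$. As $\log g\le n/R$, the set $B$ is then $h$-Sidon with $h=nk(1+39/R)$.

Let $s$ be the largest integer with $s\equiv1\pmod6$ and $(s+1)h\le g$. Then $s=g/h+O(1)$, and $g/h$ has order $R$. Hence
\[ snk=g\big(1+O(1/R)\big). \]
Theorem \ref{carry} with $H=\Z_n\times\Z_k$ gives a $g$-Sidon set of $snk(p-1)$ elements in $\Z_{sp^2}\times\Z_n\times\Z_k$. The three moduli are pairwise coprime, so this group is cyclic of order $snkp^2$. The numbers $s,n,k$ do not depend on $p$, and letting $p\to\infty$ we obtain
\[ \alpha_g\ge\sqrt{snk}=\sqrt g+O(\sqrt g/R)=\sqrt g+O\big((g\log g)^{1/4}\big). \]
This proves Theorem \ref{modular}. \qed

\end{document}
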